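\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\Sg}{\mathbf{S}^{\mathrm{gen}}}
\newcommand{\So}{\mathbf{S}^{\mathrm{ord}}}
\newcommand{\Sv}{\mathbf{S}^{\cV}}
\newcommand{\Law}{\mathrm{Law}}
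\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\title[Support theorem for It\^o equations with jumps]{Support theorem for It\^o equations with jumps under Lipschitz conditions only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the support of the law of the solution to an SDE driven by a Brownian motion and a Poisson point measure, under the standard Lipschitz and growth conditions. The jump coefficient need not have a linear principal part, and the diffusion coefficient need not be differentiable. The support is the closure of the set of generalized solutions to a deterministic first order differential inclusion with jumps. If the inclusion is generated by Lipschitz vector fields, their integral curves with finitely many jumps suffice; this extends the theorems of Stroock--Varadhan and of Kulik. Two examples with smooth coefficients show that ordinary solutions to the inclusion do not describe the support in general.
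\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the trajectories which the solution to an It\^o equation with jumps can approach with positive probability. For diffusions with sufficiently smooth coefficients the answer is due to Stroock and Varadhan \cite{SV}. For jump noise, the problem was treated by Kunita \cite{Kunita} and Ishikawa \cite{Ishikawa} for canonical equations, and by Simon \cite{Simon,Simon1d} for It\^o equations. In \cite{Simon} the case of absolutely integrable small jumps (`Type I') was settled, and the other case (`Type II') was treated under additional conditions on the L\'evy measure. Kulik \cite{Kulik} removed these conditions and so proved a conjecture of Simon. To our knowledge, his theorem is the most general one available. It concerns equations without a Brownian part whose jump coefficient has the form
\begin{equation}\label{linear}
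c(x,u)=G(x)u+c_1(x,u),
\end{equation}
where the remainder $c_1$ is of Type I. This is much more than is needed to solve the equation, for which it is enough that $x\mapsto c(x,\cdot)$ be Lipschitz in $L^2$. It excludes, for instance, one-sided stable-like jumps whose index depends on the state and crosses the value $1$. For equations with both kinds of noise, conditions for the law at a fixed time to have full support are discussed in \cite{QW}.

We allow a Brownian part and make no structural assumption on $c$. The objects in Kulik's theorem then have natural substitutes: a set $F(x)$ of velocities and a relation $\cA$ of admissible jumps. One would expect the support to be the closure of the set of solutions to $\dot\phi\in F(\phi)$ with finitely many admissible jumps. We show that this is false, and that either of the two inclusions can fail (Proposition \ref{p-counter}). We prove that it becomes true, with no additional hypothesis, once solutions are understood in a suitable generalized sense (Theorem \ref{t-main}). In particular, the support always depends on the equation only through $F$ and $\cA$. The generalized solutions are defined by a deterministic condition, which is however an implicit one. They can be replaced by integral curves of vector fields whenever $F$ is generated by Lipschitz fields, in a weak sense (Theorem \ref{t-explicit}). This covers the setting of \cite{Kulik} with a Brownian part added, all symmetric jump kernels, and the stable-like example just mentioned.

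We use neither Wong--Zakai approximations nor the tilting of small jumps from \cite{Kulik}. Instead we derive the support theorem from a criterion for invariance of closed sets, in the spirit of Bony's approach to the maximum principle \cite{Bony}. First order invariance criteria are known for smooth $\sigma$, see \cite{DF,BQRT} and, for manifolds and equations with jumps, \cite{FTT}. They are also known for smooth $\sigma\sigma^\top$, see \cite{AJ,AJT}. The jump terms in our criterion are the same as in \cite{FTT,AJ}. For general Lipschitz $\sigma$ there is a second order criterion for diffusions \cite{BJ}. We give a first order one, based on an averaged Stratonovich correction. The use of the squared distance function in its proof is a standard device, see \cite{BPQR}.

Section \ref{s2} contains the statements, their consequences and the examples. In Section \ref{s3} we deduce both theorems from the invariance criterion (Lemma \ref{l-key}), which is proved in Section \ref{s4}. A routine lemma on the motion over short time intervals is proved in Appendix \ref{sA}.

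\section{Main result}\label{s2}

\subsection{Preliminaries}
Let $\mu$ be a $\sigma$-finite measure on a standard Borel space $U$, which is the disjoint union of Borel sets $U_0$ and $U_1$ with $\mu(U_1)<\infty$. Let $N$ be a Poisson point measure with intensity $\mu(\di u)\di t$, let $\wt N$ be its compensated version, and let $W$ be an independent Brownian motion in $\R^n$. We study the equation in $\R^m$
\begin{equation}\label{SDE}
\begin{aligned}
\di X_t=b(X_t)\,\di t+\sigma(X_t)\,\di W_t&+\int_{U_0}c(X_{t-},u)\,\wt N(\di u,\di t)\\
&+\int_{U_1}c(X_{t-},u)\,N(\di u,\di t)
\end{aligned}
\end{equation}
with Borel coefficients. Matrices carry the Hilbert--Schmidt norm, and $\|\cdot\|$ is the norm of $L^2(U_0,\mu;\R^m)$. The following conditions are in force throughout.

\smallskip
$\mathbf{H}_1.$ The maps $b$, $\sigma$ and $x\mapsto c(x,\cdot)\in L^2(U_0,\mu;\R^m)$ are locally Lipschitz, and
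$$|b(x)|+|\sigma(x)|+\|c(x,\cdot)\|\le C(1+|x|).$$

$\mathbf{H}_2.$ If $x_j\to x$, then $c(x_j,\cdot)\to c(x,\cdot)$ in measure $\mu$ on $U_1$.

\smallskip
For every initial point $x$ there is a unique strong solution $X^x$, and it is a strong Markov process; see \cite[Section IV.9]{IW}. We use three standard facts. The first two follow from the usual $L^2$ estimates, localization, and interlacing of the jumps with marks in $U_1$.
\begin{itemize}
\item[(S1)] If $x_j\to x$, then $X^{x_j}\to X^x$ in probability, uniformly on bounded time intervals.
\item[(S2)] As $h\to0$, $\sup_{t\le h}|X^x_t-x|\to0$ in probability, uniformly for $x$ in bounded sets.
\item[(S3)] Let $E\subset U_0$, $\mu(E)<\infty$, and put $b_E=b-\int_Ec(\cdot,u)\,\mu(\di u)$. The solution $Y^E$ to
$$
\di Y_t=b_E(Y_t)\,\di t+\sigma(Y_t)\,\di W_t+\int_{U_0\setminus E}c(Y_{t-},u)\,\wt N(\di u,\di t)
$$
is independent of the atoms of $N$ with marks in $E\cup U_1$. Before the first such atom it coincides with the solution to \eqref{SDE} which has the same initial point.
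\end{itemize}

Fix $x_0\in\R^m$ and $T>0$. The topology of the Skorokhod space $\D([0,T],\R^m)$ is generated by the metric
$$
d(\omega,\phi)=\inf_\lambda\sup_{t\le T}\max\big(|\lambda_t-t|,\,|\omega_{\lambda_t}-\phi_t|\big),
$$
where $\lambda$ runs through the increasing homeomorphisms of $[0,T]$. We write $\Law_{x_0,T}(X)$ for the law of $X^{x_0}$ in this space, and $B(x,r)$ for an open ball.

\subsection{The main statement}
As in \cite{Kulik}, put $J(x,A)=\mu\{u\in U:x+c(x,u)\in A\}$, and call a jump from $x$ to $y$ \emph{admissible} if $y\in\supp J(x,\cdot)$. The set of such pairs $(x,y)$ is denoted by $\cA$. The integrability subspace now depends on the point:
$$
L(x)=\Big\{p\in\R^m:\int_{U_0}|p\cdot c(x,u)|\,\mu(\di u)<\infty\Big\}.
$$
Let $\pi_x$ be the orthogonal projection onto $L(x)$.

Next, let $\xi$ be a standard Gaussian vector in $\R^n$, and define
\begin{equation}\label{kappa}
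\kappa_r(x)=\frac1{2r}\,\E\big[\sigma\big(x+r\sigma(x)\xi\big)\,\xi\big],\qquad r>0.
\end{equation}
Since $\E[\sigma(x)\xi]=0$, condition $\mathbf H_1$ shows that $\kappa_r(x)$ is bounded in $r$. Denote by $\Gamma(x)$ the non-empty compact set of its limit points as $r\to0$. If $\sigma$, with columns $\sigma_i$, is differentiable at $x$, then by dominated convergence $\Gamma(x)$ consists of the Stratonovich correction
$$
\kappa(x)=\frac12\sum_{i=1}^n\nabla\sigma_i(x)\,\sigma_i(x).
$$
The \emph{set of velocities} at $x$ is
\begin{equation}\label{F}
F(x)=b(x)-\Gamma(x)-\int_{U_0}\pi_xc(x,u)\,\mu(\di u)+\sigma(x)\R^n+L(x)^\perp .
\end{equation}
Its support function $\cH(x,p)=\sup_{v\in F(x)}p\cdot v$ is finite exactly when $p\in L(x)$ and $\sigma(x)^\top p=0$, and then
\begin{equation}\label{H}
\cH(x,p)=p\cdot b(x)-\liminf_{r\to0}p\cdot\kappa_r(x)-\int_{U_0}p\cdot c(x,u)\,\mu(\di u).
\end{equation}

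A vector $p$ is a \emph{proximal normal} to a set $K$ at $x\in K$ if there is $M$ such that $p\cdot(y-x)\le M|y-x|^2$ for all $y\in K$. It suffices to check this for $y$ near $x$, because for $|y-x|\ge\rho$ the inequality holds with $M=|p|/\rho$.

\begin{definition}
Let $D\subset\R^m$ be open. A relatively closed set $K\subset D$ is a \emph{barrier in $D$} if, for every $x\in K$,
\begin{itemize}
\item[(B1)] $y\in K$ whenever $y\in D$ and $(x,y)\in\cA$;
\item[(B2)] $\cH(x,p)\le0$ for every proximal normal $p$ to $K$ at $x$.
\end{itemize}
\end{definition}

The pair $(t,X_t)$ solves an equation of the form \eqref{SDE} in $\R^{1+m}$. Its barriers will be called \emph{space-time barriers}. For these, (B1) refers to the jumps from $(t,x)$ to $(t,y)$ with $(x,y)\in\cA$, and (B2) reads $q+\cH(x,p)\le0$ for all proximal normals $(q,p)$ at $(t,x)$.

We say that a c\`adl\`ag path $\phi$ \emph{stays in} an open set $D\subset\R^{1+m}$ on $[s,t]$ if $D$ contains the compact set formed by the points $(\tau,\phi_\tau)$, $\tau\in[s,t]$, and $(\tau,\phi_{\tau-})$, $\tau\in(s,t]$. For $D\subset\R^m$ this means staying in $\R\times D$. The path \emph{crosses} a space-time barrier $K$ in $D$ if, for some $s<t$, it stays in $D$ on $[s,t]$, while $(s,\phi_s)\in K$ and $(t,\phi_t)\notin K$.

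Let $\Sg$ be the set of \emph{generalized solutions}. These are the paths $\phi\in\D([0,T],\R^m)$ which start at $x_0$, are continuous at $T$, have admissible jumps only, and cross no space-time barrier. This set is determined by $F$ and $\cA$.

\begin{theorem}\label{t-main}
Under $\mathbf H_1$ and $\mathbf H_2$,
$$
\supp\big(\Law_{x_0,T}(X)\big)=\overline{\Sg}.
$$
Moreover, the restriction of $X^{x_0}$ to $[0,T]$ belongs to $\Sg$ almost surely.
\end{theorem}

To get a description by ordinary differential equations, let $\cN(x)$ be the cone of proximal normals to $\{x\}\cup\supp J(x,\cdot)$ at $x$. Thus
\begin{equation}\label{N}
p\in\cN(x)\quad\Longrightarrow\quad p\cdot c(x,u)\le M|c(x,u)|^2\ \text{ for some $M$ and $\mu$-a.e. }u.
\end{equation}
Let $\cV$ be a family of locally Lipschitz vector fields $v$, defined on open sets $\dom v$ which cover $\R^m$. Consider the conditions
\begin{itemize}
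\item[(V1)] $p\cdot v(x)\le\cH(x,p)$ for all $v\in\cV$, $x\in\dom v$, $p\in\cN(x)$;
\item[(V2)] $\sup\{p\cdot v(x):v\in\cV,\ x\in\dom v\}\ge\cH(x,p)$ for all $x\in\R^m$, $p\in\cN(x)$.
\end{itemize}
Both hold if the values of the fields at each $x$ form the set $F(x)$. They are weaker than this requirement, since only the directions in $\cN(x)$ are tested.

A \emph{$\cV$-path} on $[s,t]$ is a c\`adl\`ag function $\phi$, continuous at $t$, for which there is a partition $s=\tau_0<\dots<\tau_l=t$ with the following properties. On each $[\tau_{j-1},\tau_j)$, $\phi$ is an integral curve of some $v_j\in\cV$, with $\phi_{\tau_j-}\in\dom v_j$. At each interior point of the partition, $\phi$ is continuous or has an admissible jump. Let $\Sv$ be the set of $\cV$-paths on $[0,T]$ which start at $x_0$.

\begin{theorem}\label{t-explicit}
Assume $\mathbf H_1$ and $\mathbf H_2$. Condition \textup{(V1)} implies $\Sv\subset\Sg$, and condition \textup{(V2)} implies $\Sg\subset\overline{\Sv}$. If both hold, then
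$$
\supp\big(\Law_{x_0,T}(X)\big)=\overline{\Sv}.
$$
\end{theorem}

In general one cannot work with ordinary solutions. Let $\So$ be the set of paths which start at $x_0$, are absolutely continuous apart from finitely many admissible jumps in $(0,T)$, and satisfy $\dot\phi_t\in F(\phi_t)$ for a.e.\ $t$.

\begin{proposition}\label{p-counter}
Let $m=1$, $\sigma=0$, $x_0=0$ and $U=U_0$. Each of the following occurs, for all $T>0$, for an equation with constant $b$ and with $c$ smooth in $x$, such that
\begin{equation}\label{smooth}
\sup_x\int_U|c(x,u)|\,\mu(\di u)<\infty,\qquad \int_U\sup_x|\partial_x^jc(x,u)|^2\,\mu(\di u)<\infty,\quad j\ge0.
\end{equation}
\begin{itemize}
\item[(i)] $F$ is single-valued and continuous, and $\So$ is not contained in the support.
\item[(ii)] $\So$ is empty, and no family $\cV$ satisfies \textup{(V1)}.
\end{itemize}
\end{proposition}

\subsection{Discussion: applications and examples}\label{s23}
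We begin with two consequences which hold for all equations.

\begin{corollary}\label{c-comp}
Consider two equations in $\R^m$, with solutions $X$, $X'$ and data $(F,\cA)$, $(F',\cA')$. If $\cA\subset\cA'$ and $F(x)\subset F'(x)$ for all $x$, then
$$\supp\big(\Law_{x_0,T}(X)\big)\subset\supp\big(\Law_{x_0,T}(X')\big).$$
\end{corollary}

\begin{proof}
Every space-time barrier of the second equation is one for the first. Hence every generalized solution of the first equation is one for the second, and Theorem \ref{t-main} applies.
\end{proof}

\begin{corollary}\label{c-irr}
The closure $R(x)$ of $\bigcup_{t\ge0}\supp\Law(X^x_t)$ is the smallest barrier in $\R^m$ containing $x$. In particular, $R(x)=\R^m$ for all $x$ if and only if $\varnothing$ and $\R^m$ are the only barriers in $\R^m$.
\end{corollary}

\begin{proof}
By Lemma \ref{l-key} below, $R(x)$ lies in every barrier containing $x$. If $y\in R(x)$, then (S1) and the Markov property give $R(y)\subset R(x)$, so $X^y$ never leaves $R(x)$. By the same lemma, $R(x)$ is a barrier.
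\end{proof}

We now give three applications of Theorem \ref{t-explicit}. In the first two, $\sigma$ is of class $C^1$ and $\kappa$ is locally Lipschitz.

\begin{example}\label{ex1}\emph{(Linear principal part, with Brownian noise.)}
Suppose that on $U_0$
$$c(x,u)=G(x)g(u)+c_1(x,u),$$
where $g\in L^2(U_0,\mu;\R^d)$, the matrix $G$ is locally Lipschitz, and $x\mapsto c_1(x,\cdot)$ is locally Lipschitz with values in $L^1(U_0,\mu;\R^m)$. Let $L=\{\ell\in\R^d:\ell\cdot g\in L^1(U_0,\mu)\}$, let $g_L$ be the orthogonal projection of $g$ onto $L$, and put
$$
\tilde b(x)=b(x)-\kappa(x)-\int_{U_0}\big(G(x)g_L(u)+c_1(x,u)\big)\,\mu(\di u).
$$
We have $L(x)=\{p:G(x)^\top p\in L\}$, and hence $L(x)^\perp=G(x)L^\perp$. The last integral and the integral in \eqref{F} have the same scalar product with each $p\in L(x)$. Therefore
$$F(x)=\tilde b(x)+\sigma(x)\R^n+G(x)L^\perp.$$
So the support is the closure of the set of solutions to
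$$
\dot\phi_t=\tilde b(\phi_t)+\sigma(\phi_t)f_t+G(\phi_t)f'_t,\qquad\phi_0=x_0,
$$
with finitely many admissible jumps, where $f$ and $f'$ are step functions with values in $\R^n$ and $L^\perp$. For $c=0$ this is the Stroock--Varadhan theorem. For $\sigma=0$, $U_0=\{|u|\le1\}\subset\R^d$ and $g(u)=u$, it is the description by step functions in \cite[Theorem 2.1]{Kulik}, whose hypotheses imply ours. (That constant $f'$ suffice in this case is the elementary half of the proof in \cite{Kulik}.)
\end{example}

\begin{example}\label{ex2}\emph{(Symmetric jumps of arbitrary form.)}
Suppose only that, for each $x$, the image of $\mu|_{U_0}$ under $c(x,\cdot)$ is symmetric. If $p\in\cN(x)$, then \eqref{N} and symmetry give $|p\cdot c|\le M|c|^2$ a.e.\ on $U_0$. Thus $p\in L(x)$ and the integral in \eqref{H} vanishes. Hence the fields $b-\kappa+\sigma f$, $f\in\R^n$, satisfy (V1) and (V2), however irregularly $L(x)$ depends on $x$. The support is the closure of the set of Stroock--Varadhan trajectories interrupted by finitely many admissible jumps.
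\end{example}

\begin{example}\label{ex3}\emph{(An equation which changes its type.)}
Let $\sigma=0$ and $U=U_0=\{1,\dots,m\}\times[1,\infty)$, with the product of the counting and Lebesgue measures. Put
$$c(x,(i,z))=z^{-1/\alpha_i(x)}e_i,$$
where $e_i$ are the coordinate vectors and $\alpha_i$ are Lipschitz functions with values in a compact subset of $(0,2)$. Differentiation in $\alpha_i$ shows that $c$ satisfies $\mathbf H_1$. The $i$-th coordinate makes jumps of size $w\in(0,1]$ with intensity $\alpha_i(x)w^{-1-\alpha_i(x)}\di w$. Hence $\cN(x)=(-\infty,0]^m$, and on this cone
$$
\cH(x,p)=\sum_{i:\,p_i<0}p_i\beta_i(x),\qquad
\beta_i=\begin{cases}b_i-\alpha_i/(1-\alpha_i)&\text{if }\alpha_i<1,\\ -\infty&\text{if }\alpha_i\ge1.\end{cases}
$$
The locally Lipschitz fields $v^j=(\max(\beta_i,-j))_{i\le m}$, $j\ge1$, satisfy (V1) and (V2), and so they describe the support. If some $\alpha_i$ takes values on both sides of $1$, then $F$ has no locally bounded selection. Such an equation is not covered by Example \ref{ex1}.
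\end{example}

\begin{proof}[Proof of Proposition \ref{p-counter}]
Let $U=\{1,2,\dots\}$, $\eps_k=2^{-k^2}$ and $\mu(\{k\})=1/\eps_k$. Let $\chi$ be a smooth non-decreasing function which equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. In both examples below, the first condition in \eqref{smooth} is clear. The second holds because $|\partial_x^jc(x,k)|\le C_j2^{jk}\eps_k$. Also $F(x)=\{\tilde b(x)\}$, where $\tilde b=b-\int c\,\di\mu$.

(i) Take $b=\sum_k2^{-k/2}$ and $c(x,k)=\eps_k2^{-k/2}(1-\chi(2^kx))$. Then
$$\tilde b(x)=\sum_{k\ge1}2^{-k/2}\chi(2^kx)$$
is continuous and non-negative, and $\tilde b(0)=0$. So the zero path belongs to $\So$. The first term of the series with $2^kx\ge1$ shows that $\tilde b(x)\ge\sqrt{x/2}$ for $0<x\le1$.

The process $X_t=\int_0^t\tilde b(X_s)\,\di s+\sum_{s\le t}\triangle_sX$ is non-decreasing. Since $c(0,k)>0$ for all $k$ and $\mu(U)=\infty$, we have $X_t>0$ for all $t>0$ almost surely. As long as $0<X\le1$, the process $\sqrt X$ increases with speed at least $1/\sqrt8$. Hence $X_T\ge\min(T^2/8,1)$, and the zero path is not in the support. (It crosses the barrier $\{t\ge0,\ x\ge t^2/8\}$ in $(-1,1)^2$.)

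(ii) Take $b=1$ and $c(x,k)=2\eps_k(\chi(2^kx)-\chi(2^{k-1}x))$. The series for $\tilde b$ telescopes, and gives $\tilde b=1$ on $(-\infty,0]$ and $\tilde b=-1$ on $(0,\frac12]$. Before its first jump, a path in $\So$ would satisfy $(\phi^2)'\le0$ a.e.\ while $|\phi|\le\frac12$. It would therefore vanish on an initial interval, contradicting $\tilde b(0)=1$. Finally, each $J(x,\cdot)$ has finite support, so $\cN(x)=\R$. Then (V1) forces $v=\tilde b$ on $\dom v$, which is impossible if $0\in\dom v$.
\end{proof}

\section{Proof of Theorems \ref{t-main} and \ref{t-explicit}}\label{s3}

Both theorems rest on the following criterion, which is proved in Section \ref{s4}. In this section it is applied to the process $(t,X_t)$.

\begin{lemma}[The Key Lemma]\label{l-key}
Let $D\subset\R^m$ be open and let $K\subset D$ be relatively closed. Then $K$ is a barrier in $D$ if and only if the following holds for every $x\in K$: almost surely, $X^x_t\in K$ for all $t$ such that $X^x$ stays in $D$ on $[0,t]$.
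\end{lemma}

We also need its deterministic counterpart, which goes back to \cite{Bony}.

\begin{lemma}\label{l-bony}
Let $K$ be relatively closed in an open set $D$, and let $w$ be a locally Lipschitz vector field on $D$. Suppose that $p\cdot w(x)\le0$ for all $x\in K$ and all proximal normals $p$ to $K$ at $x$. Then an integral curve $\gamma$ of $w$ which starts in $K$ remains in $K$ as long as it is in $D$.
\end{lemma}

\begin{proof}
Otherwise there is $s$ such that $\gamma_s\in K$ and $\gamma_t\notin K$ for $t>s$ close to $s$. For such $t$, a point $x$ of $\overline K$ nearest to $\gamma_t$ belongs to $K$, and $p=\gamma_t-x$ is a proximal normal at $x$. The upper right derivative of $\dist(\gamma_t,K)^2$ is at most
$$2p\cdot w(\gamma_t)\le2p\cdot(w(\gamma_t)-w(x))\le C|p|^2.$$
By Gronwall's inequality the distance vanishes, a contradiction.
\end{proof}

Since being a proximal normal is a local property, we have
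\begin{equation}\label{normal}
\text{if (B1) holds at $x\in K$, then all proximal normals to $K$ at $x$ lie in $\cN(x)$.}
\end{equation}
In space-time, this says that $p\in\cN(x)$ for every proximal normal $(q,p)$ at $(t,x)$.

The next three lemmas treat the random and the deterministic motion together. A set of paths on $[s,t]$ is \emph{$X$-attainable} from $(s,x)$ if the solution started from $x$ at time $s$ belongs to it with positive probability. It is \emph{$\cV$-attainable} from $(s,x)$ if it contains a $\cV$-path starting at $x$. The word `attainable' refers to either notion, and in the second case (V2) is assumed. All sets of paths used below are analytic, so their probabilities are defined.

Both notions permit concatenation. Suppose that a set of paths on $[s,t]$ is attainable, and that a set of paths on $[t,t']$ is attainable from each of their endpoints. Then the set of concatenated paths is attainable. For $X$ this is the Markov property.

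\begin{lemma}\label{l-moves}
Let $x\in\R^m$ and $\eps>0$.
\begin{itemize}
\item[(a)] There is $\rho\in(0,\eps)$ such that, for $x'\in B(x,\rho)$ and $h\le\rho$, the set of paths on $[s,s+h]$ with values in $B(x,\eps)$ is attainable from $(s,x')$.
\item[(b)] If $(x,y)\in\cA$, there is $\rho\in(0,\eps)$ such that the following holds for all $x'\in B(x,\rho)$. There is an admissible jump from $x'$ into $B(y,\eps)$. Moreover, the set of paths which, for some $\theta\in(s,s+\rho)$, lie in $B(x,\eps)$ on $[s,\theta)$ and in $B(y,\eps)$ on $[\theta,s+\rho]$ is attainable from $(s,x')$.
\end{itemize}
\end{lemma}

The proof, which does not use the Key Lemma, is in Appendix \ref{sA}.

For open sets $A\subset D\subset\R^{1+m}$, let $Z(D,A)$ be the set of $(s,x)\in D$ with the following property: for some $t\ge s$, the set of paths $\omega$ which stay in $D$ on $[s,t]$ and satisfy $(t,\omega_t)\in A$ is attainable from $(s,x)$. Clearly $A\subset Z(D,A)$.

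\begin{lemma}\label{l-Z}
The set $Z=Z(D,A)$ is open, and $K=D\setminus Z$ is a space-time barrier in $D$.
\end{lemma}

\begin{proof}
\emph{The case of $X$.} Staying in $D$ and ending in $A$ is preserved by small time shifts and small uniform perturbations of a path. By (S1), the set of starting points for which a given duration $t-s$ works is therefore open. So $Z$ is open, and countably many durations suffice in its definition.

Let $X$ start from $(s,x)\in K$. For fixed $t$, the probability that $X$ stays in $D$ on $[s,t]$ and $(t,X_t)\in Z$ is zero, for otherwise the Markov property would give $(s,x)\in Z$. As $D$ and $Z$ are open and $X$ is right continuous, almost surely this happens for no $t$. By the Key Lemma, $K$ is a barrier.

\emph{The case of $\cV$.} Integral curves depend continuously on the initial point. By the first assertion of Lemma \ref{l-moves}(b), an admissible jump can be approximated by admissible jumps from nearby points. Induction on the number of pieces of a $\cV$-path shows that $Z$ is open.

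If $(s,x)\in D$, $(x,y)\in\cA$ and $(s,y)\in Z$, then Lemma \ref{l-moves}(b) with small $\eps$ gives $(s,x)\in Z$. This is (B1). Now let $(q,p)$ be a proximal normal to $K$ at $(s,x)$, and let $v\in\cV$, $x\in\dom v$. The integral curve of $(1,v)$ from $(s,x)$ cannot enter $Z$ before leaving $D$, so it lies in $K$ for a short time. Hence $q+p\cdot v(x)\le0$. By \eqref{normal}, $p\in\cN(x)$, and (V2) gives $q+\cH(x,p)\le0$.
\end{proof}

\begin{lemma}\label{l-tube}
For $\phi\in\Sg$ and $\eps>0$, the set $\{\omega:d(\omega,\phi)\le3\eps\}$ is attainable from $(0,x_0)$.
\end{lemma}

\begin{proof}
Choose $0=t_0<\dots<t_k=T$ such that $|\phi_t-\phi_{t_i}|<\eps$ for $t\in[t_i,t_{i+1})$, and put $B_i=B(\phi_{t_i},2\eps)$. Fix $\delta\in(0,\eps)$ smaller than half of each $t_{i+1}-t_i$. Call a path $\omega$ on $[s,T]$ \emph{$i$-good} if there are times $s=s_i\le s_{i+1}\le\dots\le s_k=T$ such that
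$$
|s_j-t_j|<\delta\ \ (i<j<k),\qquad\omega\in B_j\text{ on }[s_j,s_{j+1})\ \ (i\le j<k),\qquad\omega_T\in B_{k-1}.
$$
A $0$-good path on $[0,T]$ satisfies $d(\omega,\phi)\le3\eps$. To see this, use the piecewise linear time change which sends $t_j$ to $s_j$, and the continuity of $\phi$ at $T$.

We prove the following by downward induction on $i=k-1,\dots,0$: there is an open neighbourhood $O_i\subset\{|s-t_i|<\delta\}$ of $(t_i,\phi_{t_i})$, from each point of which the set of $i$-good paths is attainable. The case $i=0$ gives the lemma.

First we find $\rho\in(0,\delta)$ such that the $i$-good paths are attainable from each point of
$$
A=(t_{i+1}-\rho,\,t_{i+1})\times B(\phi_{t_{i+1}-},\rho).
$$
If $i=k-1$, use Lemma \ref{l-moves}(a). If $i<k-1$ and $\phi$ is continuous at $t_{i+1}$, choose $\rho$ so that $A\subset O_{i+1}$, and take $s_{i+1}=s$. Otherwise $\phi$ has an admissible jump at $t_{i+1}$. Choose $\eps'\in(0,\delta)$ with
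$$(t_{i+1}-\eps',t_{i+1}+\eps')\times B(\phi_{t_{i+1}},\eps')\subset O_{i+1}\cap(\R\times B_{i+1}),$$
and apply Lemma \ref{l-moves}(b) to this jump with $\eps'$ in place of $\eps$. The paths described there end in $O_{i+1}$. Followed by $(i+1)$-good paths, they are $i$-good with $s_{i+1}=\theta$.

Now put $D=(t_i-\delta,t_{i+1})\times B_i\supset A$. For $t<t_{i+1}$ close to $t_{i+1}$, the path $\phi$ stays in $D$ on $[t_i,t]$, and $(t,\phi_t)\in A\subset Z(D,A)$. Since $\phi$ does not cross the barrier $D\setminus Z(D,A)$, we get $(t_i,\phi_{t_i})\in Z(D,A)$. By concatenation, $O_i=Z(D,A)\cap\{|s-t_i|<\delta\}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemma \ref{l-tube}, $\Sg$ is contained in the support. It remains to show that $X=X^{x_0}$ is a generalized solution almost surely.

The process is a.s.\ continuous at $T$. The set $\cA$ is Borel, because $(x,y)\in\cA$ if and only if $J(x,B)>0$ for all rational balls $B\ni y$. The expected number of atoms of $N$ in $U\times[0,T]$ which produce a non-admissible jump equals
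$$
\E\int_0^TJ\big(X_{t-},\R^m\setminus\supp J(X_{t-},\cdot)\big)\,\di t=0.
$$

To treat all barriers at once, we reduce them to a countable family. Suppose that a path $\omega$ crosses a barrier $K_0$ in $D_0$ on $[s,t]$. By compactness, $\omega$ stays on $[s,t]$ in a finite union $D\subset D_0$ of rational balls. Choose a rational ball $A\subset D\setminus K_0$ containing $(t,\omega_t)$, and put $K=D\setminus Z(D,A)$, with $Z$ defined by $X$-attainability. The set $K_0\cap D$ is a barrier in $D$ which does not meet $A$, so $K_0\cap D\subset K$ by the Key Lemma. Thus $\omega$ also crosses the barrier $K$ in $D$. There are only countably many pairs $(D,A)$, so it is enough to show that $X$ a.s.\ does not cross one fixed barrier $K$ in $D$.

Let $(S_j)$ be a sequence of stopping times which includes all non-negative rationals and exhausts the jumps of $X$. Put $S_j'=\inf\{\tau\ge S_j:(\tau,X_\tau)\in K\}$. Suppose that $X$ crosses $K$ on $[s,t]$. Then $X$ stays in $D$ on $[S_j,t]$ for some $S_j\le s$: take $S_j=s$ if $s$ is zero or a jump time, and a rational number close to $s$ otherwise. It follows that $S_j'\le s$. By right continuity and relative closedness, $(S'_j,X_{S_j'})\in K$, and after $S_j'$ the process leaves $K$ while staying in $D$. For each $j$ this has probability zero, by the strong Markov property and the Key Lemma.
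\end{proof}

\begin{proof}[Proof of Theorem \ref{t-explicit}]
Under (V2), Lemma \ref{l-tube} gives $\Sg\subset\overline{\Sv}$.

Assume (V1), and let $K$ be a space-time barrier in $D$. If $(q,p)$ is a proximal normal to $K$ at $(t,x)$ and $x\in\dom v$, then by \eqref{normal}
$$q+p\cdot v(x)\le q+\cH(x,p)\le0.$$
Apply Lemma \ref{l-bony} to the field $(1,v)$ on $D\cap(\R\times\dom v)$. It shows that a $\cV$-path which stays in $D$ cannot leave $K$ along a continuous piece, including the left limit at the end of the piece. By (B1), it cannot leave $K$ by a jump. Hence $\Sv\subset\Sg$. The last assertion now follows from Theorem \ref{t-main}.
\end{proof}

\section{Proof of the Key Lemma}\label{s4}

Each of the two properties in the lemma holds for $(D,K)$ if and only if it holds for the intersections of $D$ and $K$ with every ball $B(0,R)$. So we may take $D$ bounded. Multiply $b$, $\sigma$ and $c|_{U_0}$ by a smooth compactly supported function which equals $1$ near $\overline D$. This does not change the solution up to its exit from $D$. Nor does it change $J(x,\cdot)$ and $F(x)$ for $x\in D$, since the change in \eqref{kappa} tends to zero by the Gaussian tail bound. We may thus assume that the three maps in $\mathbf H_1$ are bounded and globally Lipschitz.

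\subsection{An invariant set is a barrier}
Assume the almost sure property in the lemma, and fix $x\in K$. An admissible jump from $x$ to a point of the open set $D\setminus K$ would contradict it, by Lemma \ref{l-moves}(b). This proves (B1).

Let $p$ be a proximal normal to $K$ at $x$. To prove (B2), we suppress the jumps with marks in a set of finite measure, and force the Brownian motion to oscillate at a small scale $r$. Fix $\Lambda\ge1$ and $E\subset U_0$ with $\mu(E)<\infty$, and put
$$
\delta_E=\int_{U_0\setminus E}|c(x,u)|^2\,\mu(\di u).
$$
Constants $C$ below do not depend on $r,\Lambda,E$, and $o(1)$ refers to $r\to0$ with $\Lambda$ and $E$ fixed.

Let $Y=Y^E$ start from $x$, and let $t=\Lambda r^2$. The event that $N$ has no atoms in $(E\cup U_1)\times[0,t]$ has positive probability. By (S3), it is independent of $Y$, and on it $Y=X^x$ up to time $t$. Hence, almost surely, $Y_t\in K$ if $Y$ stays in $D$ on $[0,t]$. If $Y$ does not stay in $D$, then $\sup_{\tau\le t}|Y_\tau-x|\ge\dist(x,\R^m\setminus D)$. In both cases
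\begin{equation}\label{as}
p\cdot(Y_t-x)\le C\sup_{\tau\le t}|Y_\tau-x|^2\qquad\text{a.s.}
\end{equation}

By Girsanov's theorem there is an equivalent probability measure under which $N$ keeps its law and is independent of $W$, while $\Xi_s=W_{r^2s}/r$, $s\le\Lambda$, is the Ornstein--Uhlenbeck process
$$
\di\Xi_s=-\tfrac12\Xi_s\,\di s+\di\wh W_s,\qquad\Xi_0=0,
$$
with a Brownian motion $\wh W$. The equation for $Y$ and the inequality \eqref{as} remain valid. For the rest of this subsection, expectations refer to the new measure. Put
$$
Y^r_s=\frac{Y_{r^2s}-x}{r},\qquad R_s=Y^r_s-\sigma(x)\Xi_s .
$$
Then
$$
\begin{aligned}
R_s={}&r\int_0^sb_E(Y_{r^2\tau})\,\di\tau+\int_0^s\big(\sigma(Y_{r^2\tau})-\sigma(x)\big)\,\di\Xi_\tau\\
&+\frac1r\int_0^{r^2s}\!\!\int_{U_0\setminus E}c(Y_{\tau-},u)\,\wt N(\di u,\di\tau).
\end{aligned}
$$
Since the coefficients are bounded, $\sup_{\tau\le t}|Y_\tau-x|\to0$ in $L^2$. The function $\sigma$ is bounded and Lipschitz, and the law of $\Xi$ does not depend on $r$. So the first two terms tend to zero in $L^2$, uniformly in $s\le\Lambda$. Doob's inequality for the third term gives
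\begin{equation}\label{R}
\E\sup_{s\le\Lambda}|R_s|^2\le4\Lambda\delta_E+o(1).
\end{equation}
The fourth moment of the supremum of $|\Xi|$ over a unit interval is bounded uniformly in the interval. Hence $\E\sup_{s\le\Lambda}|\Xi_s|^2\le C\sqrt\Lambda$, and
\begin{equation}\label{Yr}
\E\sup_{s\le\Lambda}|Y_s^r|^2\le C\big(\sqrt\Lambda+\Lambda\delta_E\big)+o(1).
\end{equation}
In the new variables, \eqref{as} reads
\begin{equation}\label{as2}
p\cdot Y^r_\Lambda\le Cr\sup_{s\le\Lambda}|Y_s^r|^2 .
\end{equation}

Take first $\Lambda=1$ and let $r\to0$. By \eqref{R}--\eqref{as2}, $\E(p\cdot\sigma(x)\Xi_1)^+\le2|p|\sqrt{\delta_E}$. The vector $\Xi_1$ is centred, Gaussian and non-degenerate, and $\delta_E$ can be made arbitrarily small. Therefore
\begin{equation}\label{perp}
\sigma(x)^\top p=0.
\end{equation}

For general $\Lambda$, take expectations in the equation for $Y$:
\begin{equation}\label{mean}
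\frac{\E Y^r_\Lambda}{r\Lambda}=b_E(x)+o(1)-\frac1\Lambda\int_0^\Lambda\frac1{2r}\,\E\big[\sigma(x+rY^r_s)\,\Xi_s\big]\,\di s.
\end{equation}
Replacing $Y^r_s$ by $\sigma(x)\Xi_s$ changes the integrand by at most
$$C\,\E\big[|R_s||\Xi_s|\big]\le C\sqrt{\Lambda\delta_E}+o(1).$$
The vector $\Xi_s$ has the law of $a_s\xi$, where $a_s=\sqrt{1-e^{-s}}$. After the replacement the integrand is thus $g_r(a_s)$, where
$$
g_r(a)=\frac a{2r}\,\E\Big[\big(\sigma(x+ar\sigma(x)\xi)-\sigma(x)\big)\xi\Big].
$$
The function $g_r$ is Lipschitz on $[0,1]$ uniformly in $r$, and $g_r(1)=\kappa_r(x)$. So $|g_r(a_s)-\kappa_r(x)|\le Ce^{-s}$. Combining this with \eqref{Yr}, \eqref{as2} and \eqref{mean}, and letting $r\to0$, we obtain
\begin{equation}\label{final}
\begin{aligned}
p\cdot b(x)-\liminf_{r\to0}p\cdot\kappa_r(x)&-\int_Ep\cdot c(x,u)\,\mu(\di u)\\
&\le C\big(\Lambda^{-1/2}+\delta_E+\sqrt{\Lambda\delta_E}\big).
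\end{aligned}
\end{equation}

By \eqref{normal} and \eqref{N}, the positive part of $p\cdot c(x,\cdot)$ is integrable over $U_0$. Let $E$ increase to $U_0$. Then $\delta_E\to0$, and \eqref{final} shows that the negative part is integrable as well, that is, $p\in L(x)$. In view of \eqref{perp} and \eqref{H}, we get $\cH(x,p)\le C\Lambda^{-1/2}$. Since $\Lambda$ is arbitrary, (B2) follows.

\subsection{A barrier is invariant}
Let $K$ be a barrier in $D$, and consider the closed set $\wh K=K\cup(\R^m\setminus D)$. By (B1),
\begin{equation}\label{jumpK}
x+c(x,u)\in\wh K\quad\text{for every $x\in K$ and $\mu$-a.e. }u\in U.
\end{equation}
By (B2), $\sigma(x)^\top p=0$ for all proximal normals $p$ to $K$ at $x$. So, by Lemma \ref{l-bony}, the integral curves of the fields $\sigma(\cdot)w$, $w\in\R^n$, do not leave $K$ while they are in $D$.

We first treat the equation without the integral over $U_1$, and denote its semigroup by $P_h$. Fix $a>0$ and put
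$$
f(y)=\min\big(\dist(y,\wh K),a\big)^2,\qquad D_a=\{y:\dist(y,\R^m\setminus D)>a\}.
$$
The function $f$ is bounded and Lipschitz, so $P_hf\to f$ uniformly as $h\to0$. We claim that
\begin{align}
h^{-1}\big(P_hf(y)-f(y)\big)&\le C,&&y\in\R^m,\ 0<h\le1,\label{crude}\\
\limsup_{h\to0}h^{-1}\big(P_hf(y)-f(y)\big)&\le Cf(y),&&y\in D_a.\label{fine}
\end{align}
Both are obvious if $\dist(y,\wh K)\ge a$, as $f$ is then maximal at $y$. Otherwise let $x$ be a point of $\wh K$ nearest to $y$, and put $p=y-x$. For every $y'$,
$$f(y')\le|y'-x|^2=f(y)+2p\cdot(y'-y)+|y'-y|^2.$$
Since the coefficients are bounded, this gives \eqref{crude}.

Let now $y\in D_a$. Then $x\in K$, and $p$ is a proximal normal to $K$ at $x$. Fix $E\subset U_0$ of finite measure, and let $Y=Y^E$ start from $y$. Conditioning on the first atom with mark in $E$, we get
\begin{equation}\label{first}
P_hf(y)=e^{-h\mu(E)}\,\E f(Y_h)+h\int_Ef(y+c(y,u))\,\mu(\di u)+o(h).
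\end{equation}
By \eqref{jumpK}, for a.e.\ $u$,
\begin{equation}\label{jumpest}
f(y+c(y,u))\le|p+c(y,u)-c(x,u)|^2.
\end{equation}

To estimate $\E f(Y_h)$, we compare $Y_h$ with a random point of $K$. Let $\gamma$ solve
$$\dot\gamma_\theta=\sigma(\gamma_\theta)W_h,\qquad\theta\in[0,1],\qquad\gamma_0=x.$$
If $|W_h|$ is smaller than a certain positive constant, then $\gamma$ remains in $D$, and so $\gamma_1\in K$. The opposite event has probability $o(h)$. Hence
$$
\E f(Y_h)\le\E|Y_h-\gamma_1|^2+o(h)=|p|^2+2p\cdot\E\Delta+\E|\Delta|^2+o(h),
$$
where $\Delta=(Y_h-y)-(\gamma_1-x)$. Since $\gamma_\theta=x+\theta\sigma(x)W_h+O(|W_h|^2)$, we have
$$
\begin{aligned}
\E(\gamma_1-x)&=\int_0^1\E\big[\sigma(x+\theta\sigma(x)W_h)W_h\big]\,\di\theta+O(h^{3/2})\\
&=h\int_0^12\theta\,\kappa_{\theta\sqrt h}(x)\,\di\theta+o(h).
\end{aligned}
$$
Also $\E(Y_h-y)=hb_E(y)+o(h)$. Thus
$$
p\cdot\E\Delta\le h\Big(p\cdot b_E(y)-\liminf_{r\to0}p\cdot\kappa_r(x)\Big)+o(h).
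$$
Up to an error whose $L^2$ norm is $o(\sqrt h)$, the vector $\Delta$ equals
$$(\sigma(y)-\sigma(x))W_h+\int_0^h\!\!\int_{U_0\setminus E}c(y,u)\,\wt N(\di u,\di t).$$
Consequently
$$
\E|\Delta|^2=h|\sigma(y)-\sigma(x)|^2+h\int_{U_0\setminus E}|c(y,u)|^2\,\mu(\di u)+o(h).
$$
Insert these estimates and \eqref{jumpest} into \eqref{first}. The terms $\mu(E)|p|^2$ cancel, and so do the terms $2\int_Ep\cdot c(y,u)\,\mu(\di u)$. The left side of \eqref{fine} is therefore at most
$$
\begin{aligned}
&2p\cdot b(y)-2\liminf_{r\to0}p\cdot\kappa_r(x)-2\int_Ep\cdot c(x,u)\,\mu(\di u)+|\sigma(y)-\sigma(x)|^2\\
&\qquad+\int_E|c(y,u)-c(x,u)|^2\,\mu(\di u)+\int_{U_0\setminus E}|c(y,u)|^2\,\mu(\di u).
\end{aligned}
$$
By (B2), $p\in L(x)$ and \eqref{H} applies. As $E$ increases to $U_0$, the last expression tends to
$$
2\cH(x,p)+2p\cdot(b(y)-b(x))+|\sigma(y)-\sigma(x)|^2+\|c(y,\cdot)-c(x,\cdot)\|^2.
$$
This is at most $C|p|^2=Cf(y)$, which proves \eqref{fine}.

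Now let $X$ start from a point $z\in K$, and let $\tau=\inf\{t:X_t\notin D_a\}$. The function $f_h=h^{-1}\int_0^hP_sf\,\di s$ is in the domain of the generator, which maps it to $h^{-1}(P_hf-f)$. By Dynkin's formula,
$$
\E f_h(X_{t\wedge\tau})=f_h(z)+\E\int_0^{t\wedge\tau}h^{-1}(P_hf-f)(X_s)\,\di s.
$$
Let $h\to0$. We have $f_h\to f$ uniformly and $f(z)=0$. By \eqref{crude} we may apply Fatou's lemma, and \eqref{fine} gives
$$
\E f(X_{t\wedge\tau})\le C\int_0^t\E f(X_{s\wedge\tau})\,\di s.
$$
Gronwall's inequality and right continuity show that, almost surely, $X_{t\wedge\tau}\in\wh K$ for all $t$. A path which stays in $D$ on $[0,t]$ stays in $D_a$ for all small $a$. Letting $a\to0$ along a sequence, we obtain the required property for the equation without $U_1$.

Finally, consider the full equation, and let $(\zeta,\theta)$ be the first atom of $N$ with mark in $U_1$. Before time $\theta$ the result just proved applies. In particular, if $X$ stays in $D$ on $[0,\theta]$, then $X_{\theta-}\in K$. The mark $\zeta$ is independent of $X_{\theta-}$, and its law is proportional to $\mu|_{U_1}$. By \eqref{jumpK}, on this event $X_\theta\in\wh K\cap D=K$ almost surely. There are finitely many such atoms in any bounded time interval, so the strong Markov property and induction complete the proof.\qed

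\appendix
\section{Proof of Lemma \ref{l-moves}}\label{sA}

We may decrease $\eps$. In the case of $\cV$ we thus assume that the closure of $B(x,\eps)$ lies in the domain of one field $v\in\cV$ and, in part (b), that the closure of $B(y,\eps)$ lies in the domain of one field $v'\in\cV$. Part (a) follows from (S2) for $X$, and from the boundedness of $v$ on $B(x,\eps)$ for $\cV$.

For (b), admissibility and $\sigma$-finiteness provide a set $E_*\subset U$ such that $0<\mu(E_*)<\infty$ and $x+c(x,u)\in B(y,\eps/4)$ for $u\in E_*$. By $\mathbf H_1$ and $\mathbf H_2$, the map $z\mapsto c(z,\cdot)$ is continuous in measure on $E_*$. Hence there is $\rho_0\in(0,\eps)$ such that
\begin{equation}\label{lsc}
\mu\{u\in E_*:z+c(z,u)\in B(y,\eps/2)\}>0\qquad\text{for }|z-x|\le\rho_0.
\end{equation}
In particular, from every such $z$ there is an admissible jump into $B(y,\eps/2)$. This is the first assertion.

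In the case of $\cV$, follow $v$ from $x'$ for the time $\rho/2$, make an admissible jump into $B(y,\eps/2)$, and follow $v'$ for the time $\rho/2$. If $\rho$ is small enough, the first piece remains in $B(x,\rho_0)$ and the second in $B(y,\eps)$.

In the case of $X$ we may take $s=0$. Put $E=E_*\cap U_0$. By (S2), for small $\rho$ each of the following events has probability at least $\frac12$:
\begin{itemize}
\item $Y^E$, started in $B(x,\rho)$, remains in $B(x,\rho_0)$ up to time $\rho$;
\item $X$, started in $B(y,\eps/2)$, remains in $B(y,\eps)$ up to time $\rho$.
\end{itemize}
Let $(\zeta,\theta)$ be the first atom of $N$ with mark in $E\cup U_1\supset E_*$. The variables $\theta$, $\zeta$ and the process $Y^E$ are independent, $\theta$ is exponential, and the law of $\zeta$ is proportional to the restriction of $\mu$ to $E\cup U_1$. By (S3) and \eqref{lsc}, with positive probability $\theta<\rho$, the process $X^{x'}$ lies in $B(x,\rho_0)$ before $\theta$, and $X^{x'}_\theta\in B(y,\eps/2)$. The strong Markov property at $\theta$ gives the assertion.\qed

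\end{document}
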